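\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lm}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Completely monotone functions and embeddings in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of a theorem of Kalton and Zymonopoulou: whenever $p<2$ and $n\ge 3-p$, some $n$-dimensional normed space embeds in $L_s$ for $-n<s\le p$ and for no larger $s$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z=(\R^n,\|\cdot\|)$ be a normed space. For $0<s<2$, the sign of the Fourier transform of $\|\cdot\|^s$ away from the origin decides whether $Z$ is isometric to a subspace of $L_s$ \cite[Theorem 6.10]{Kbook}. Similar conditions give a meaning to other exponents. For $-n<s<0$, the space embeds in $L_s$ when $\|\cdot\|^s$ is a positive definite distribution \cite{K99}. It embeds in $L_0$ when the Fourier transform of $-\ln\|\cdot\|$ is positive away from the origin \cite{KKYY}.

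Negative exponents arise in convex geometry. For an integer $0<j<n$, embedding in $L_{-j}$ means that the unit ball is a $j$-intersection body \cite{K00}. The case $j=1$ gives Lutwak's intersection bodies \cite{L}, which underlie the solution of the Busemann--Petty problem.

We write $Z\in\I_s$ if $Z$ embeds in $L_s$, and also, by convention, if $s\le-\dim Z$. It is known \cite{BDK,K99,KKYY} that
\begin{equation}\label{mono}
\I_q\subset\I_s,\qquad 0<q\le2,\quad s\le q.
\end{equation}
Koldobsky asked whether different exponents give different classes. Partial answers were found by Koldobsky \cite{K96} and by Kalton and Koldobsky \cite{KK} for positive exponents, and by Schlieper \cite{S} and Yaskin \cite{Y} for negative ones. Kalton and Zymonopoulou \cite{KZ} settled the question by proving that, for $m\ge1$, $k\ge2$ and $1\le q<r\le2$,
\[
\ell_2^m\oplus_r\ell_q^k\in\I_s\quad\Longleftrightarrow\quad s\le q-m.
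\]
It follows that every $p<2$ is the exact threshold for some space of each dimension $n\ge3-p$ (Theorem \ref{final} below).

The proof in \cite{KZ} first translates positive definiteness into a theory of Gaussian embeddings. It then constructs an embedding from random variables with prescribed complex moments, and verifies it by continuing Mellin transforms analytically in two variables. Positive and negative exponents require separate constructions.

We give a direct proof for the same spaces. To obtain the embedding when $r=2$, we take the Fourier transform in the Euclidean variable only. What remains is a Bessel function of the norm of the second variable. A differential equation shows that this function is completely monotone in the $q$-th power of that norm, and L\'evy's theorem then gives positivity. The case $r<2$ is an average of the case $r=2$, by the classical use of stable variables. For the converse we keep the idea of \cite[Sections 4 and 5]{KZ}, which is to integrate over dilations of one summand. We subtract one term so that the integral converges, and test it against a product function. No analytic continuation is then needed.

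Sections \ref{test} and \ref{cm} contain the standard criteria and the lemma on complete monotonicity. The obstruction is proved in Section \ref{sums} and the embedding in Section \ref{examples}. No result of \cite{KZ} is used.

\section{Test functions}\label{test}

We denote the Euclidean norm by $|\cdot|$. For $u>0$ put
\[
\Lambda_s(u)=-u^s/s\quad(s\ne0),\qquad \Lambda_0(u)=-\ln u.
\]
Thus $\Lambda_s'(u)=-u^{s-1}$ for all $s$. Call a real even Schwartz function $\phi$ \emph{$s$-admissible} if $\hat\phi\ge0$ and, in case $s\ge0$, $\hat\phi$ vanishes near the origin. In that case $\int\phi=0$. The three criteria recalled in the Introduction (\cite[Theorem 6.10]{Kbook}, \cite[Theorem 1]{K99}, \cite[Theorem 3.1]{KKYY}) can be stated together.

\begin{prop}\label{crit}
Let $Z=(\R^n,\|\cdot\|)$ and $-n<s<2$. Then $Z\in\I_s$ if and only if $\int\Lambda_s(\|z\|)\phi(z)\,dz\ge0$ for every $s$-admissible $\phi$.
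\end{prop}

We also use L\'evy's theorem (see \cite{BDK}): if $Y\in\I_q$ with $0<q\le2$, then $e^{-\lambda\|y\|^q}$ is positive definite on $Y$ for every $\lambda\ge0$. Hence
\begin{equation}\label{levy}
\int e^{-\lambda\|y\|^q}\psi(y)\,dy\ge0\qquad\text{for every Schwartz function $\psi$ with }\hat\psi\ge0.
\end{equation}

The next identity is standard; compare the proof of \cite[Theorem 2]{K99}.

\begin{lm}\label{gamma}
If $-n<s<2$ and $\phi$ is $s$-admissible, then
\[
2\Gamma(1-s/2)\int\Lambda_s(\|z\|)\phi(z)\,dz
=\int_0^\infty t^{-1-s/2}\Big(\int e^{-t\|z\|^2}\phi(z)\,dz\Big)dt.
\]
\end{lm}

\begin{proof}
For $s<0$ we have $\int_0^\infty t^{-1-s/2}e^{-tu^2}dt=2\Gamma(1-s/2)\Lambda_s(u)$. For $0\le s<2$ we have
\[
\int_0^\infty t^{-1-s/2}(e^{-tu^2}-e^{-t})\,dt=2\Gamma(1-s/2)\big(\Lambda_s(u)-\Lambda_s(1)\big),
\]
since both sides vanish at $u=1$ and have the same derivative. Put $u=\|z\|$ and integrate against $\phi$, recalling that $\int\phi=0$ if $s\ge0$. Fubini's theorem applies because, for fixed $u$, each integrand has constant sign.
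\end{proof}

\section{Completely monotone functions}\label{cm}

A smooth function $g$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^jg^{(j)}\ge0$ for all $j\ge0$. By Bernstein's theorem \cite[XIII.4]{F}, such a function is the Laplace transform of a positive measure on $[0,\infty)$.

\begin{lm}\label{bessel}
Let $q\ge1$ and $-\infty<\alpha\le q$, and set
\[
F(w)=\int_0^\infty t^{-1-\alpha/2}e^{-1/t-tw}\,dt,\qquad w>0.
\]
There is a positive measure $\mu$ on $[0,\infty)$ such that $F(u^2)=\int e^{-\lambda u^q}d\mu(\lambda)$ for all $u>0$.
\end{lm}

\begin{proof}
The $t$-derivative of $t^{1-\alpha/2}e^{-1/t-tw}$ has integral zero over $(0,\infty)$. This says that $wF''+(1-\alpha/2)F'=F$. Therefore $g(v)=F(v^{2/q})$ satisfies
\begin{equation}\label{ode}
g''=\frac{1-\alpha/q}{v}\,(-g')+\frac4{q^2}\,v^{2/q-2}\,g.
\end{equation}
Both coefficients are completely monotone, because $\alpha\le q$ and $q\ge1$.

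Clearly $g\ge0$ and $-g'\ge0$. Suppose that $(-1)^ig^{(i)}\ge0$ for $i\le j+1$, and apply $(-d/dv)^j$ to \eqref{ode}. By Leibniz's rule every term on the right is non-negative, so $(-1)^{j+2}g^{(j+2)}\ge0$. Thus $g$ is completely monotone, and Bernstein's theorem gives $\mu$.
\end{proof}

Deducing complete monotonicity from a differential equation in this way is an old device; see Hartman and Wintner \cite{HW}. For $q=1$ the lemma is a known property of Mat\'ern functions (cf.\ \cite[Proposition 4.17]{GMO}). For $\alpha=q$, the substitution leading to \eqref{ode} is familiar from \cite{CS}, and $\mu$ is, after normalization and a change of variable, the distribution constructed from its moments in \cite[Lemma 6.3]{KZ}.

\section{Absolute sums in $L_s$}\label{sums}

Let $N$ be a norm on $\R^2$ with $N(a,b)=N(|a|,|b|)$ and $N(1,0)=N(0,1)=1$. Then $\max\{1,t\}\le N(1,t)\le1+t$ for $t\ge0$. The space $X\oplus_NY$ is $X\times Y$ with the norm $\|(x,y)\|=N(\|x\|,\|y\|)$. We write $X\oplus_rY$ when $N$ is the $\ell_r$-norm. In this section $X=(\R^m,\|\cdot\|)$ and $Y=(\R^k,\|\cdot\|)$, with $m,k\ge1$.

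\begin{Thm}\label{obstruction}
Let $1\le r\le2$, and suppose that $N(1,t)=1+O(t^r)$ as $t\to0^+$. If $X\oplus_NY\in\I_s$ and
\[
\max\{0,s\}<\beta<\min\{r,s+m\},
\]
then $Y\in\I_\beta$.
\end{Thm}

\begin{proof}
The function $D(t)=\Lambda_s(1)-\Lambda_s(N(1,t))$ is non-negative, and positive for $t>1$. It is $O(t^r)$ at zero and $O(t^{\max\{0,s\}}\ln t)$ at infinity. Hence $M=\int_0^\infty t^{-1-\beta}D(t)\,dt$ is finite and positive. Since $\Lambda_s(a)-\Lambda_s(N(a,b))=a^sD(b/a)$, we have for $x,y\ne0$
\begin{equation}\label{dilate}
\int_0^\infty t^{-1-\beta}\big[\Lambda_s(\|x\|)-\Lambda_s(\|(x,ty)\|)\big]dt=M\|x\|^{s-\beta}\|y\|^\beta.
\end{equation}

Let $\psi$ be $\beta$-admissible on $\R^k$, and integrate \eqref{dilate} against $e^{-|x|^2}\psi(y)$. The bracket is non-negative and $s-\beta>-m$, so we may integrate in $(x,y)$ first. For fixed $t$, the term $\Lambda_s(\|x\|)$ contributes nothing, as $\int\psi=0$. The integral of $\Lambda_s(\|(x,ty)\|)$ is non-negative by Proposition \ref{crit}, as $e^{-|x|^2}\psi(y/t)$ is $s$-admissible. Consequently
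\[
M\int\|x\|^{s-\beta}e^{-|x|^2}dx\int\|y\|^\beta\psi(y)\,dy\le0.
\]
Thus $\int\Lambda_\beta(\|y\|)\psi(y)\,dy\ge0$, and $Y\in\I_\beta$ by Proposition \ref{crit}.
\end{proof}

\begin{rem}
This remark is not used below. Suppose in addition that $-(m+k)<s\le1$ and $N(t,1)=1+O(t^\rho)$ as $t\to0^+$, where $1\le\rho\le2$. Then \cite[Theorem 5.3]{KZ} gives $Y\in\I_\beta$ for $s-\rho\le\beta\le\min\{r,s+m\}$, and our argument recovers this whole range.

The set of $\beta\le2$ with $Y\in\I_\beta$ is closed (pass to the limit in Proposition \ref{crit}, or in the parallelogram inequality of Lemma \ref{plane} at $\beta=2$), so finitely many values may be ignored. If $s+m>0$, combine \eqref{mono} with Theorem \ref{obstruction}, or with $Y\in\I_1$ when $s=r=1$. If $s+m\le0$, we may take $-k<\beta<0$. For $s<\beta<s+m$, formula \eqref{dilate} holds, with a new $M>0$, if the bracket is replaced by $\Lambda_s(\|(x,ty)\|)$. For $s-\rho<\beta<s$, it holds with the bracket $\Lambda_s(t\|y\|)-\Lambda_s(\|(x,ty)\|)$. In this last case replace $e^{-|x|^2}$ by $\chi=-\Delta e^{-|x|^2}$, which has $\hat\chi\ge0$, $\int\chi=0$ and $\int\|x\|^{s-\beta}\chi\,dx<0$. In both cases the same integration gives $\int\|y\|^\beta\psi\,dy\ge0$, as required.
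\end{rem}

\section{The examples}\label{examples}

We first recall a classical fact.

\begin{lm}\label{plane}
If $1\le q<2$ and $\beta>q$, then $\ell_q^2\notin\I_\beta$.
\end{lm}

\begin{proof}
Suppose that $f,h\in L_\beta$ are the images of the unit vector basis under an isometry. If $\beta\le2$, integrating the corresponding scalar inequality gives
\[
\|f+h\|^\beta+\|f-h\|^\beta\le2\|f\|^\beta+2\|h\|^\beta.
\]
Hence $2^{\beta/q}\le2$, which is false. If $\beta>2$, then $t\mapsto\|f+th\|^\beta$ is twice differentiable at $0$, whereas $(1+|t|^q)^{\beta/q}$ is not.
\end{proof}

\begin{Thm}\label{embedding}
Let $m\ge1$, $1\le q\le r\le2$ and $Y=(\R^k,\|\cdot\|)\in\I_q$. Then $\ell_2^m\oplus_rY\in\I_s$ for every $s\le q-m$.
\end{Thm}

\begin{proof}
We may assume that $s>-(m+k)$. Put $\alpha=s+m$, so that $-k<\alpha\le q$, and note that $s<r$. Fix an $s$-admissible function $\phi$ of $z=(x,y)\in\R^m\times\R^k$. We verify the inequality of Proposition \ref{crit}.

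\emph{Case 1: $r=2$.} For $\xi\in\R^m$ define
\[
\phi_\xi(y)=\int\cos(2\langle x,\xi\rangle)\,\phi(x,y)\,dx,\qquad
W(t,\xi)=\int e^{-t\|y\|^2}\phi_\xi(y)\,dy.
\]
Then $\phi_\xi(y)$ is a Schwartz function of $(\xi,y)$, and
\[
\widehat{\phi_\xi}(\eta)=\tfrac12\big(\hat\phi(2\xi,\eta)+\hat\phi(-2\xi,\eta)\big)\ge0.
\]
Inserting $e^{-t|x|^2}=(\pi t)^{-m/2}\int e^{-|\xi|^2/t}\cos(2\langle x,\xi\rangle)\,d\xi$ into Lemma \ref{gamma}, we see that $\int\Lambda_s(\|z\|)\phi(z)\,dz$ is a positive multiple of
\begin{equation}\label{double}
\int_0^\infty\!\!\int_{\R^m}t^{-1-\alpha/2}e^{-|\xi|^2/t}\,W(t,\xi)\,d\xi\,dt.
\end{equation}

This double integral converges absolutely. For $t\ge1$, use $\alpha+k>0$ and the bound
\begin{equation}\label{decay}
\int e^{-t\|y\|^2}|\phi_\xi(y)|\,dy\le C(1+|\xi|)^{-m-1}t^{-k/2},\qquad t>0.
\end{equation}
For $t\le1$ and $s<0$, the function $W$ is bounded, so the inner integral of the absolute value is $O(t^{-1-s/2})$. For $t\le1$ and $s\ge0$, we have $\int\phi=0$ and
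\[
\big|1-\cos(2\langle x,\xi\rangle)e^{-t\|y\|^2}\big|\le2|x|^2|\xi|^2+t\|y\|^2.
\]
Hence $|W|\le C(|\xi|^2+t)$, and the inner integral is $O(t^{-s/2})$. Both bounds are integrable on $(0,1)$.

We may therefore integrate first in $t$, with $\xi\ne0$ fixed. Substituting $|\xi|^2t$ for $t$ and using Lemma \ref{bessel}, we get
\begin{align*}
\int_0^\infty t^{-1-\alpha/2}e^{-|\xi|^2/t}\,W(t,\xi)\,dt
&=|\xi|^{-\alpha}\int F(|\xi|^2\|y\|^2)\,\phi_\xi(y)\,dy\\
&=|\xi|^{-\alpha}\int\Big(\int e^{-\lambda|\xi|^q\|y\|^q}\phi_\xi(y)\,dy\Big)d\mu(\lambda).
\end{align*}
Both interchanges are justified, since by \eqref{decay} these integrals remain finite with $|\phi_\xi|$ in place of $\phi_\xi$. The last expression is non-negative by \eqref{levy}. Hence so is \eqref{double}.

\emph{Case 2: $r<2$.} Let $A$ and $B$ be independent positive $r/2$-stable random variables, so that $\E e^{-\lambda A}=\E e^{-\lambda B}=e^{-\lambda^{r/2}}$ (see \cite[XIII.6]{F}). Recall that $\E A^a<\infty$ for every real $a<r/2$; in particular $\ln A$ is integrable. The random norm
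\[
\|z\|_*=(A|x|^2+B\|y\|^2)^{1/2}
\]
defines an isometric copy of $\ell_2^m\oplus_2Y$. By Case 1, $\int\Lambda_s(\|z\|_*)\phi(z)\,dz\ge0$ almost surely.

Let $\|z\|$ be the norm of $\ell_2^m\oplus_rY$. For fixed $z$, the variables $\|z\|_*^2$ and $A\|z\|^2$ have the same Laplace transform $\exp(-\lambda^{r/2}\|z\|^r)$, and so the same distribution. Since $s<r$, it follows that
\[
\E\,\Lambda_s(\|z\|_*)=(\E A^{s/2})\,\Lambda_s(\|z\|)+c,\qquad
\E\,|\Lambda_s(\|z\|_*)|\le C\big(1+|\Lambda_s(\|z\|)|\big),
\]
where the constant $c$ is zero unless $s=0$. As $c\int\phi=0$ in every case, taking expectations gives $\int\Lambda_s(\|z\|)\phi(z)\,dz\ge0$.
\end{proof}

\begin{Thm}[Kalton and Zymonopoulou]\label{final}
\leavevmode
\begin{enumerate}
\item[(i)] Let $m\ge0$, $k\ge2$ and $1\le q<r\le2$. Then $\ell_2^m\oplus_r\ell_q^k\in\I_s$ if and only if $s\le q-m$.
\item[(ii)] Let $-\infty<p<2$ and let $n\ge3-p$ be an integer. Put $m=1-\lfloor p\rfloor$ and $q=p+m$, and take any $r\in(q,2]$. Then the $n$-dimensional space $\ell_2^m\oplus_r\ell_q^{n-m}$ embeds in $L_s$ if and only if $-n<s\le p$.
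\end{enumerate}
\end{Thm}

\begin{proof}
(i) If $s\le q-m$, the space belongs to $\I_s$ by Theorem \ref{embedding}, or by \eqref{mono} when $m=0$.

Conversely, suppose that it belongs to $\I_s$ with $s>q-m$. It contains $\ell_q^2$, so $s\le q$ by Lemma \ref{plane}; in particular $m\ge1$. Choose $\beta$ with $q<\beta<\min\{r,s+m\}$. Theorem \ref{obstruction} gives $\ell_q^k\in\I_\beta$, which contradicts Lemma \ref{plane}.

(ii) We have $m\ge0$, $1\le q<2$ and $q-m=p$. Moreover $n-m\ge2-p+\lfloor p\rfloor>1$, so (i) applies with $k=n-m$.
\end{proof}

\end{document}
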